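\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\def\ve{\varepsilon}
\def\R{\mathbb R}
\def\T{\mathbb T^N}
\def\oH{\overline H}
\def\oL{\overline L}
\def\oO{\overline\Omega}
\def\cA{\mathcal A}
\def\cH{\mathcal H_\ve}
\def\bp{\mathbf p}
\def\be{\mathbf e}
\def\dd{\,{\rm d}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{thmA}{Theorem A}
\numberwithin{equation}{section}

\begin{document}

\title{Two-term asymptotics and selection of the ground state for singularly perturbed operators with oscillating coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the first Dirichlet eigenpair of a singularly perturbed elliptic operator with locally periodic coefficients of period $\ve^\alpha$. Piatnitski and Rybalko described its limit by a Hamilton--Jacobi problem with state constraints. For every $\alpha\geq1$ we find the next term of the eigenvalue, with no assumption on the potential or on the Aubry set. Its coefficient is a maximum over Mather measures, and the maximizing measures generate all limits of the logarithmically rescaled eigenfunctions. For $\alpha=1$ and $\alpha\geq5/3$ this term has order $\ve^{2/3}$. For $0<\alpha<1$ we obtain the optimal convergence exponents and show by an example that the selection rule breaks down.
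\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^N$ be a bounded domain and let
\begin{equation}\label{op}
\mathcal L_\ve u=\ve^2a^{ij}(x,x/\ve^\alpha)\frac{\partial^2u}{\partial x_i\partial x_j}
+\ve b^j(x,x/\ve^\alpha)\frac{\partial u}{\partial x_j}+c(x,x/\ve^\alpha)u
\end{equation}
be an elliptic operator whose coefficients are periodic in the second argument. Here $\ve>0$ is small and $\alpha>0$ is fixed. Denote by $\lambda_\ve$ the Dirichlet eigenvalue of $\mathcal L_\ve$ with the largest real part, and by $u_\ve>0$ its eigenfunction with $\max u_\ve=1$. The function $W_\ve=-\ve\log u_\ve$ blows up on $\partial\Omega$ and solves
\begin{equation}\label{eqW}
\cH[W_\ve]:=-\ve a(x,x/\ve^\alpha):D^2W_\ve+H(\nabla W_\ve,x,x/\ve^\alpha)=\lambda_\ve,
\end{equation}
where $H(p,x,y)=a(x,y)p\cdot p-b(x,y)\cdot p+c(x,y)$.

Piatnitski and Rybalko \cite{PR} proved that $(\lambda_\ve,W_\ve)$ converges along subsequences to viscosity solutions of an effective problem
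\begin{equation}\label{eff}
\oH(\nabla W,x)=\lambda\ \text{ in }\Omega,\qquad \oH(\nabla W,x)\geq\lambda\ \text{ on }\partial\Omega .
\end{equation}
The number $\lambda$ is unique, while $W$ in general is not. This theorem gives no rate, and it does not say which solutions are limits. Both questions are answered in \cite{PR} when $\alpha\geq1$, $c=0$, and the Aubry set consists of finitely many interior hyperbolic zeros of the effective drift. Then $\lambda_\ve/\ve$ converges. The case $\alpha<1$ is left open there. Hyperbolic limit cycles were added in \cite{PRR1}, and Neumann conditions were studied in \cite{PRR2}. Related expansions, also under structural hypotheses, can be found in \cite{AP}, \cite{APP} and, for non-oscillating coefficients, in \cite{Ki}, \cite{AIPS}.

The present paper works under the hypotheses of the general convergence theorem of \cite{PR} alone. The coefficients are $C^1$, the potential is arbitrary, and the Aubry set may carry any dynamics and may meet the boundary. For $\alpha\geq1$ we prove that
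\[
\lambda_\ve=\lambda+\overline\sigma\ve^\beta+o(\ve^\beta),
\]
with an explicit $\overline\sigma$ and the optimal exponent $\beta=\beta(\alpha)$. We also identify a part of the Aubry set which generates every limit of $W_\ve$. For $\alpha=1$ the correction is produced by minimizing curves that rest on the boundary or slide along it. Such a curve carries a boundary layer of Airy type and of width $\ve^{2/3}$.

Airy layers are familiar for Schr\"odinger operators whose potential has its minimum on the boundary, see \cite{CKPRS}. They also occur for Brownian motion above a curved barrier \cite{FS} and in a nonlocal spectral problem \cite{RR}. Convergence rates for Hamilton--Jacobi equations without a boundary have been studied extensively. We mention \cite{CCM}, \cite{LTY}, \cite{LWZ} for homogenization with small viscosity and \cite{TZ} for the ergodic constant. For first order locally periodic equations of period $\delta$, the rate $\sqrt\delta$ was obtained in \cite{HJ}, and the rate $\delta$ for a class of one-dimensional equations in \cite{Tu}. The same powers enter our estimate for $\alpha<1$.

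Since nothing is known about the Aubry set, we cannot blow up the eigenfunction at finitely many points. The lower bound for $\lambda_\ve$ uses instead a barrier which travels along a minimizing curve. For the upper bound we combine perturbed test functions \cite{E} with a minimax argument in the spirit of \cite{DV}, \cite{Ho}, carried out at the intermediate scale $\ve^{3/4}$. This produces a Fisher information term (see \cite{CD} for its role in vanishing viscosity rates), which we estimate by an inequality of Hardy type. The selection is read off from discounted occupation measures, a tool taken from \cite{DFIZ}.

\section{Main results}

The following is assumed everywhere. The domain $\Omega$ is bounded, connected and of class $C^2$. The coefficients $a,b,c$ belong to $C^1(\oO\times\T)$, $\T=\R^N/\mathbb Z^N$, and $a$ is symmetric with $a\geq mI$, $m>0$. We extend them to $x\in\R^N$ with the same properties, so that they do not depend on $x$ for large $|x|$. Fix $d\in C^2(\R^N)$, constant at infinity, which is the signed distance to $\partial\Omega$ (positive inside) in a collar $\{|d|<d_0\}$ of $\partial\Omega$. Put $n=\nabla d$ and $\Omega_r=\{d>r\}$.

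For $\kappa\in[0,1]$ the cell problem
\begin{equation}\label{cell}
-a(x,y):D_y^2\theta+H(p+\kappa\nabla_y\theta,x,y)=\oH_\kappa(p,x)\ \text{ on }\T,\qquad\int_{\T}\theta\dd y=0,
\end{equation}
has a unique solution $(\theta_\kappa,\oH_\kappa)$. The effective Hamiltonian of \cite{PR} is $\oH=\oH_1$ for $\alpha=1$ and $\oH=\oH_0$ for $\alpha>1$. For $\alpha<1$ it is
\begin{equation}\label{infsup}
\oH(p,x)=\min_{\theta\in{\rm Lip}(\T)}\esssup_y H(p+\nabla\theta(y),x,y).
\end{equation}
We use the following result, see \cite[Theorem 1 and Section 4]{PR}.

\begin{thmA}
The eigenvalues $\lambda_\ve$ converge to the unique $\lambda$ for which \eqref{eff} is solvable. Every sequence $\ve\to0$ has a subsequence along which $W_\ve$ converges, locally uniformly in $\Omega$, to a Lipschitz solution $W$ of \eqref{eff}. Along this subsequence $\inf_\Omega(W_\ve-\phi)\to\min_{\oO}(W-\phi)$ for all $\phi\in C^2(\oO)$.
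\end{thmA}

The last assertion extends to continuous $\phi$ by approximation. Therefore
\begin{equation}\label{below}
\min W=0,\qquad W_\ve\geq W-o(1)\quad\text{uniformly in }\Omega.
\end{equation}

Let $\oL(v,x)$ be the Legendre transform of $\oH$. All curves are absolutely continuous and lie in $\oO$. Let $d_{\oH}(x,\xi)$ be the infimum of $\int(\oL(\dot\gamma,\gamma)+\lambda)\dd t$ over curves going from $\xi$ to $x$. A \emph{subsolution} is a Lipschitz function $V$ with $\oH(\nabla V,x)\leq\lambda$ a.e. in $\Omega$. We recall from \cite{CL}, \cite{IM}, \cite{Mi} that $\lambda$ is the least constant for which such a function exists, and that subsolutions are equi-Lipschitz and satisfy
\begin{equation}\label{dom}
V(\gamma(t))-V(\gamma(s))\leq\int_s^t\bigl(\oL(\dot\gamma,\gamma)+\lambda\bigr)\dd t',\qquad s<t.
\end{equation}
If equality holds for all $s<t$, then $V$ \emph{calibrates} $\gamma$. Every solution of \eqref{eff} calibrates some curve on $(-\infty,0]$ with any prescribed end point.

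From now until Theorem \ref{th2} let $\alpha\geq1$. A curve defined on $\R$ is \emph{static} if all subsolutions calibrate it. The \emph{Aubry set} $\cA$ is the union of the static curves. A \emph{Mather measure} is the law of $\gamma(0)$ under a shift invariant probability measure on static curves. We denote the set of Mather measures by $\mathfrak M$. By Lemma \ref{aubry} below, the momentum $\partial_v\oL(\dot\gamma,\gamma)$ of a static curve equals $\bp(\gamma)$ for a continuous function $\bp$ on $\cA$. We extend $\bp$ continuously to $\R^N$. A function of $(p,x)$ written with the single argument $x$ is evaluated at $p=\bp(x)$.

Set $Q=\frac12\partial_p^2\oH$. For $x$ in the collar define
\begin{equation}\label{qf}
q=Qn\cdot n,\qquad
f=\frac1{2q}\Bigl(D^2d\;\oH_p\cdot\oH_p+n\cdot\bigl(\oH_{px}\oH_p-2Q\oH_x\bigr)\Bigr).
\end{equation}
Thus $2qf$ is the second time derivative of $d$ along Hamilton's equations, and $f$ is the force needed to keep a trajectory on $\partial\Omega$. Let $-\zeta=-2.338\ldots$ be the largest zero of the Airy function. For $\xi\in\cA$ put
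\[
A(\xi)=\zeta\,q(\xi)^{1/3}f_+(\xi)^{2/3}\ \text{ if }\xi\in\partial\Omega,\qquad A(\xi)=0\ \text{ if }\xi\in\Omega .
\]
Finally, put $K=0$ for $\alpha=1$, and for $\alpha>1$ put
\[
K(p,x)=\partial_\kappa\oH_\kappa\big|_{\kappa=0}=\int_{\T}(2ap-b)\cdot\nabla_y\theta_0\;\vartheta\dd y,
\]
where $\vartheta$ is the probability density on $\T$ with $\partial^2_{y_iy_j}(a^{ij}\vartheta)=0$.

\begin{thm}\label{th1}
Let $\alpha\geq1$, and define
\[
(\beta,\sigma)=\begin{cases}
(2/3,\ -A)&\text{if }\alpha=1\text{ or }\alpha>5/3,\\
(2/3,\ K-A)&\text{if }\alpha=5/3,\\
(\alpha-1,\ K)&\text{if }1<\alpha<5/3.
\end{cases}
\]
(i) As $\ve\to0$,
\begin{equation}\label{main}
\lambda_\ve=\lambda+\overline\sigma\ve^\beta+o(\ve^\beta),\qquad\text{where}\quad
\overline\sigma=\max_{\mu\in\mathfrak M}\int_{\cA}\sigma\dd\mu .
\end{equation}
(ii) Let $\cA_*$ be the closure of the union of the supports of the maximizing measures. Then every limit $W$ of the functions $W_\ve$ satisfies
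\begin{equation}\label{sel}
W(x)=\min\{W(\xi)+d_{\oH}(x,\xi);\ \xi\in\cA_*\},\qquad x\in\oO.
\end{equation}
(iii) If $d_{\oH}(\xi,\xi')+d_{\oH}(\xi',\xi)=0$ for all $\xi,\xi'\in\cA_*$, then the whole family $W_\ve$ converges locally uniformly in $\Omega$ to $d_{\oH}(\cdot,\xi)-\min d_{\oH}(\cdot,\xi)$, for any $\xi\in\cA_*$.
\end{thm}

\begin{rem}
Let $\alpha=1$ and let $\cA$ be a finite subset of $\partial\Omega$. Then $\bp(\xi)$ minimizes $\oH(\cdot,\xi)$ and $f(\xi)=|\oH_x(\xi)|$. The selected points are those where $q|\oH_x|^2$ is least. No nondegeneracy is required.
\end{rem}

\begin{rem}
For every $\alpha\geq1$ there are analytic coefficients with $\overline\sigma\neq0$, so $\beta$ is optimal. For $\alpha=1$ the remainder in \eqref{main} cannot be replaced by any higher power of $\ve$. Both facts are shown in Section \ref{ex}. If $\alpha=1$ and $\cA\subset\Omega$, then $\sigma=0$. Thus Theorem \ref{th1} does not contain the expansions of order $\ve$ obtained under hyperbolicity in \cite{PR}, \cite{PRR1}.
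\end{rem}

The remaining range of $\alpha$ is covered by

\begin{thm}\label{th2}
Let $0<\alpha<1$.

\noindent(i) We have $|\lambda_\ve-\lambda|\leq C(\ve^{\alpha/2}+\ve^{2(1-\alpha)/3})$. If $N=1$, the first term can be replaced by $\ve^\alpha$. If the coefficients are $C^2$, the second term can be replaced by $\ve^{1-\alpha}$. In each of these cases the resulting exponent is optimal.

\noindent(ii) Let $\Omega=(1,2)$ and $\mathcal L_\ve u=\ve^2u''-(P(x)+\sin^2(\pi x/\ve^\alpha))u$, where $P$ is smooth, positive in $\Omega$, and has simple zeros at $1$ and $2$. Then $W_\ve$ does not converge as $\ve\to0$, whatever the slopes of $P$ at these points. If $\alpha<1/2$, then $\ve^{-\alpha}(\lambda_\ve-\lambda)$ is bounded and has no limit.
\end{thm}

For the operator in (ii) with $\alpha=1$ and $|P'(1)|\neq|P'(2)|$, Theorem \ref{th1} selects the end point with the smaller slope. So this selection rule extends to no $\alpha<1$. We do not know whether $\ve^{-\alpha/2}(\lambda_\ve-\lambda)$ always converges when $N\geq2$ and $\alpha$ is small.

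\section{Two-scale test functions}\label{sec3}

In Sections \ref{sec3}--\ref{sec6} we assume that $\alpha\geq1$ and write
\[
\kappa=\ve^{\alpha-1},\qquad \tau=\ve^\beta,\qquad \ell=\ve^{3/4},\qquad Q_\kappa=\tfrac12\partial_p^2\oH_\kappa .
\]
Note that $\ell=o(\ve^{2/3})$ and $\ve^{2/3}\leq\tau$. The next lemma is proved in Appendix \ref{appA}.

\begin{lem}\label{cellreg}
All derivatives of $\oH_\kappa$ in $(p,\kappa)$ are $C^1$ functions of $(p,\kappa,x)$. The matrix $Q_\kappa$ is positive definite, and $\min_yH\leq\oH_\kappa\leq\max_yH$. The function $\theta_\kappa$ and its derivatives in $p$ are bounded and $\frac34$-H\"older continuous in $x$ with values in $C^2(\T)$, uniformly for bounded $p$ and $\kappa\in[0,1]$.
\end{lem}

In particular, for bounded $v$ the Legendre transform of $\oH_\kappa$ satisfies
\begin{equation}\label{Lk}
\oL_\kappa(v,x)=\oL(v,x)-\kappa K(\partial_v\oL(v,x),x)+o(\tau),\qquad\kappa K=O(\tau).
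\end{equation}

Write $\theta=\theta_\kappa$, $\chi_k=\partial_{p_k}\theta$ and $\omega_{kl}=\frac12(\kappa^2\chi_k\chi_l-\partial^2_{p_kp_l}\theta)$. Let $\theta^\ve,\omega^\ve$ be the mollifications of $\theta,\omega$ in $x$ at scale $\ve$. To a smooth function $V$ we attach
\[
\Psi[V](x)=V(x)+\kappa^2\ve\bigl(\theta^\ve+\ve\,\omega^\ve:D^2V(x)\bigr).
\]
Here and in the next lemma, functions of $(p,x,y)$ are taken at $(\nabla V(x),x,x/\ve^\alpha)$.

\begin{lem}\label{expansion}
Suppose that $|\nabla V(x)|\leq R$ and $E_j:=\ve^{j-1}|D^jV(x)|\leq1$ for $j=2,3,4$. Then, at the point $x$,
\begin{equation}\label{exp}
\cH[\Psi[V]]=\oH_\kappa-\ve Q_\kappa:D^2V+\kappa^2\ve\,\chi\cdot D^2V\,\partial_p\oH_\kappa+O(\mathcal E),
\end{equation}
where $\mathcal E=\ell+E_2^2+E_3+E_4$ and the constant depends only on $R$ and the coefficients.
\end{lem}

\begin{proof}
Let $B=\partial_pH(p+\kappa\nabla_y\theta,x,y)$ and $\mathcal M=-a:D_y^2+\kappa B\cdot\nabla_y$. Differentiating \eqref{cell} in $p$ gives
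\begin{equation}\label{diff}
\mathcal M\chi_k=\partial_{p_k}\oH_\kappa-B_k,\qquad
\mathcal M\partial^2_{p_kp_l}\theta+2a(e_k+\kappa\nabla_y\chi_k)\cdot(e_l+\kappa\nabla_y\chi_l)=2Q_\kappa^{kl}.
\end{equation}
Put $M=\ve D^2V$ and write $\Psi[V]=V+\kappa^2\ve\,\Theta(x,x/\ve^\alpha)$. By Lemma \ref{cellreg}, the functions $\theta^\ve-\theta$, $\ve\partial_x\theta^\ve$, $\ve^2\partial_x^2\theta^\ve$ and their $p$-derivatives are $O(\ell)$ in $C^2(\T)$. The same is true for $\omega$. Hence, in $C^2(\T)$,
\[
\Theta=\theta+\omega:M+O(\mathcal E),\qquad\ve\nabla_x\Theta=M\chi+O(\mathcal E),\qquad\ve^2D_x^2\Theta=O(\mathcal E).
\]
Since $\ve^\alpha=\kappa\ve$, we obtain
\begin{align*}
\nabla\Psi&=\nabla V+\kappa\nabla_y(\theta+\omega:M)+\kappa^2M\chi+O(\mathcal E),\\
\ve a:D^2\Psi&=a:M+a:D_y^2(\theta+\omega:M)+2\kappa a^{il}\partial_{y_i}\chi_kM_{kl}+O(\mathcal E).
\end{align*}
Together with \eqref{cell} this yields
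\[
\cH[\Psi]=\oH_\kappa+M_{kl}\bigl(\mathcal M\omega_{kl}-a^{kl}-2\kappa a^{il}\partial_{y_i}\chi_k+\kappa^2\chi_kB_l\bigr)+O(\mathcal E).
\]
Now use \eqref{diff} and $\mathcal M(\chi_k\chi_l)=\chi_k\mathcal M\chi_l+\chi_l\mathcal M\chi_k-2a\nabla_y\chi_k\cdot\nabla_y\chi_l$. They show that the bracket has the same symmetric part as $-Q_\kappa^{kl}+\kappa^2\chi_k\partial_{p_l}\oH_\kappa$.
\end{proof}

We need a one-sided version for functions $V$ which are only Lipschitz. Let $k(x)=c_N\ell^{-N}\exp(-\sqrt{1+|x/\ell|^2})$, with $\int k=1$. Then $|D^jk|\leq C_j\ell^{-j}k$. Define
\[
\mathcal G[V](x)=\int_{\R^N}\Bigl(k(x-z)\oH_\kappa(\nabla V(z),z)-\frac\ve2\nabla k(x-z)\cdot\partial_p\oH_\kappa(\nabla V(z),z)\Bigr)\dd z .
\]

\begin{lem}\label{coarse}
Given $R$, the following holds for small $\ve$. If $|\nabla V|\leq R$ on $\R^N$, then $\Psi=\Psi[k*V]$ satisfies $|\Psi-V|\leq C\ell$, and for every $x$ there is $x'$ such that
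\[
|x'-x|\leq C\ve,\qquad\cH[\Psi](x)\leq\mathcal G[V](x')+C\ell .
\]
The constant $C$ does not depend on $V$.
\end{lem}

\begin{proof}
The bound on $\Psi-V$ is clear. Put $\overline p=k*\nabla V$ and
\[
S(x)^2=\int k(x-z)|\nabla V(z)-\overline p(x)|^2\dd z=\min_{p}\int k(x-z)|\nabla V(z)-p|^2\dd z .
\]
The values of $S$ at points within distance $\ell$ are comparable, because this is true of $k$. Also $|D^j\overline p|\leq C\ell^{-j}S$ for $j=1,2,3$. For $k*V$ the error in \eqref{exp} is thus at most $C(\ell+\ve^{1/2}S^2+\ve^{1/2}S)\leq C(\ell+\ve^{1/4}S^2)$.

Take $x'=x+\kappa^2\ve\chi(\overline p(x),x,x/\ve^\alpha)$. By Taylor's formula this shift absorbs the third term of \eqref{exp}, with an error of the same size. Hence
\begin{equation}\label{shift}
\cH[\Psi](x)\leq\Bigl(\oH_\kappa(\overline p,\cdot)-\ve Q_\kappa(\overline p,\cdot):D\overline p+C\ve^{1/4}S^2\Bigr)(x')+C\ell .
\end{equation}
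Next expand $\oH_\kappa$ and $\partial_p\oH_\kappa$ around $(\overline p(x'),x')$. With $\overline p$, $S$ evaluated at $x'$, uniform convexity on $\{|p|\le R\}$ and $\int\nabla k=0$ give
\begin{align*}
\int k(x'-z)\oH_\kappa(\nabla V,z)\dd z&\geq\oH_\kappa(\overline p,x')+c_0S^2-C\ell,\qquad c_0>0,\\
\frac\ve2\int\nabla k(x'-z)\cdot\partial_p\oH_\kappa(\nabla V,z)\dd z&=\ve Q_\kappa(\overline p,x'):D\overline p+O(\ve^{1/4}S^2+\ve).
\end{align*}
For small $\ve$ the term $c_0S^2$ dominates all the terms $O(\ve^{1/4}S^2)$, and \eqref{shift} gives the claim.
\end{proof}

\section{Minimizing curves near the boundary}

The $C^{1,1}$ regularity of constrained minimizers is known, see \cite{CCC}. We give a short proof of the version that we need.

\begin{lem}\label{EL}
Let $\kappa',\tau'\in[0,1]$ and $G\in C^1(\R^N)$, $|\nabla G|\leq R$. Suppose that $|\dot\gamma|\leq R$ and that $\gamma$ minimizes $\int e^{\tau't}(\oL_{\kappa'}(\dot\gamma,\gamma)+G(\gamma))\dd t$ under compactly supported variations in $\oO$. Then the momentum $p=\partial_v\oL_{\kappa'}(\dot\gamma,\gamma)$ is Lipschitz, with a constant depending only on $R$ and the data, and
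\begin{equation}\label{ham}
\dot\gamma=\partial_p\oH_{\kappa'}(p,\gamma),\qquad
\dot p=-\partial_x\oH_{\kappa'}(p,\gamma)+\nabla G(\gamma)-\tau'p-\nu\,n(\gamma).
\end{equation}
Here $\nu\geq0$ is bounded and vanishes when $\gamma\in\Omega$. If $\oH_{\kappa'}=\oH$, $G=0$ and $\tau'=0$, then $\nu=f(p,\gamma)$ a.e. on $\{\gamma\in\partial\Omega\}$.
\end{lem}

\begin{proof}
Near a contact time take a $C^2$ chart $\Phi$ with last coordinate $d$. Let $v(t)$ be Lipschitz, with small support and $v\cdot n(\gamma)\geq0$. The curves $\Phi^{-1}(\Phi(\gamma)+sD\Phi(\gamma)v)$ lie in $\oO$ for small $s\geq0$. So the first variation in the direction $v$ is nonnegative, and it vanishes if $v\cdot n(\gamma)\equiv0$. This gives \eqref{ham} with a nonnegative measure $\nu$ supported on the contact set. In particular $p$ has locally bounded variation.

At an atom of $\nu$, strict convexity of $\oH_{\kappa'}$ would force $(d\circ\gamma)'=n\cdot\partial_p\oH_{\kappa'}(p,\gamma)$ to jump downwards. This is impossible at a minimum of $d\circ\gamma$. Hence $p$ is continuous, and the chain rule gives
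\[
(d\circ\gamma)''=h\dd t-2(Q_{\kappa'}n\cdot n)\,\nu,\qquad|h|\leq C(R).
\]
The derivative of a continuous function of bounded variation vanishes, as a measure, on each level set of the function. Since $(d\circ\gamma)'=0$ on the contact set, we get $2(Q_{\kappa'}n\cdot n)\nu=h\dd t$ there. In the last case of the lemma $h=2qf$ by \eqref{qf}.
\end{proof}

\begin{lem}\label{layer}
Let $U$ be an open subset of the collar and let $U'\subset U$ be compact. Let $\gamma$ be a $C^{1,1}$ curve with $|\dot\gamma|\leq R$, such that $(d\circ\gamma)''\geq c_0>0$ a.e. on $\{\gamma\in U\cap\Omega\}$. Then during any unit time interval $\gamma$ spends time at most $C\sqrt h$ in $U'\cap\{0<d\leq h\}$, where $C=C(U,U',R,c_0)$.
\end{lem}

\begin{proof}
Divide the interval into a bounded number of pieces, so short that $\gamma$ stays in $U$ on each piece where it meets $U'$. On such a piece $d\circ\gamma$ is convex, because $(d\circ\gamma)''=0$ a.e. on its zero set. Thus $\{0<d\circ\gamma\leq h\}$ consists of at most two intervals. Each has length at most $\sqrt{8h/c_0}$.
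\end{proof}

Call a curve \emph{calibrated} if at least one subsolution calibrates it. Part (ii) below is a form of Mather's graph property \cite{Ma}.

\begin{lem}\label{aubry}
(i) Every shift invariant probability measure $\Pi$ on calibrated curves $\R\to\oO$ is carried by static curves, and the $\Pi$-mean of $\oL+\lambda$ is zero. The sets $\cA$ and $\mathfrak M$ are nonempty and compact.

\noindent(ii) There is a continuous $\bp:\cA\to\R^N$ such that $p(0)=\bp(\gamma(0))$ for each calibrated curve on $(-\infty,0]$ ending in $\cA$. For every $\eta'>0$ there is a neighborhood $U$ of $\cA$ such that $|p(0)-\bp(\gamma(0))|<\eta'$ for each calibrated curve on $(-\infty,0]$ ending in $\overline U$.

\noindent(iii) The functional $\mu\mapsto\int A\dd\mu$ is continuous on $\mathfrak M$.
\end{lem}

\begin{proof}
On a calibrated curve $\oL(\dot\gamma,\gamma)+\lambda\leq C|\dot\gamma|$, so its speed is bounded. By \eqref{dom} it is a minimizer, and Lemma \ref{EL} bounds it in $C^{1,1}$. Subsolutions form a compact set modulo constants. Hence the calibrated curves on $\R$, or on $(-\infty,0]$, form a compact set in $C^1_{\rm loc}$. So do the static curves.

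(i) The integral of $\oL+\lambda$ along a calibrated curve is bounded independently of the time interval. So its $\Pi$-mean is zero. For any subsolution $V$, both sides of \eqref{dom} then have mean zero, and equality holds on the support of $\Pi$. Calibrated curves on $\R$ exist, as limits of shifts of those on $(-\infty,0]$. An invariant $\Pi$ exists by the Krylov--Bogolyubov theorem.

(ii) Continue $\gamma$ for $t>0$ by a static curve through $\gamma(0)$. The new curve is calibrated, hence $C^1$. So $p(0)$ depends only on $\gamma(0)$. The continuity of $\bp$ and the last assertion follow by compactness.

(iii) On static curves, $(d\circ\gamma)''=2qf$ when $0<d(\gamma)<d_0$. Lemma \ref{layer} and invariance give $\mu\{f\geq\eta,\ 0<d\leq h\}\leq C_\eta\sqrt h$ for $\mu\in\mathfrak M$ and small $h$. Therefore $\int A\dd\mu$ differs from the continuous functional $\int\zeta q^{1/3}f_+^{2/3}(1-d/h)_+\dd\mu$ by at most $C\eta^{2/3}+C_\eta\sqrt h$, uniformly on $\mathfrak M$.
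\end{proof}

\section{Lower bound for eigenvalues via moving barriers}

In this section we prove that
\begin{equation}\label{lower}
\liminf_{\ve\to0}(\lambda_\ve-\lambda)/\tau\geq\overline\sigma .
\end{equation}
Fix $\mu\in\mathfrak M$ and $\eta>0$. Choose a smooth $F\geq0$, compactly supported in the collar, such that $F\geq f$ on $\cA\cap\partial\Omega$ and $\int\zeta q^{1/3}F^{2/3}\dd\mu<\int A\dd\mu+\eta$. For $\xi\in\cA$ let $\Lambda_R(\xi)$ be the lowest Dirichlet eigenvalue of
\[
-Q(\xi):D_z^2+F(\xi)\,n(\xi)\cdot z\qquad\text{in the ball }\mathcal B_\xi=\{|z-Rn(\xi)|<R\}.
\]
Let $\psi>0$ be its $L^2$-normalized eigenfunction. If $F(\xi)=0$, then $\Lambda_R(\xi)\downarrow0$ as $R\to\infty$. Otherwise the balls increase to the half-space $\{n\cdot z>0\}$. A linear change of variables preserving $n\cdot z$ separates the variables there, so $\Lambda_R\downarrow\zeta q^{1/3}F^{2/3}$. We fix $R$ such that
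\begin{equation}\label{R}
\int\Lambda_R\dd\mu\leq\int A\dd\mu+\eta .
\end{equation}

Put $\mathcal P=Q:D_z^2-Fn\cdot z+\Lambda_R+\eta$. Then $\mathcal P\psi=\eta\psi$ and $\mathcal P\psi^2\geq2Q\nabla\psi\cdot\nabla\psi-C\psi^2$. By Hopf's lemma $\psi+|\nabla\psi|^2$ is bounded away from zero. Choose $\eta_1>0$ small and then $\eta_2\in(0,1/2)$ small. The function $\phi=\psi+\eta_1\psi^2-\eta_2$ then satisfies, uniformly in $\xi$,
\begin{equation}\label{phi}
\mathcal P\phi\geq c_0>0\ \text{ in }\mathcal B_\xi,\qquad\phi=-\eta_2\ \text{ on }\partial\mathcal B_\xi,\qquad\max\phi\geq c_0 .
\end{equation}

Let $\gamma$ be a static curve with momentum $p$, and take $\xi=\gamma(t)$. The function $\phi$ depends smoothly on $z$ and on the parameters $Q,F,n$. These are Lipschitz in $t$ by Lemma \ref{EL}. All the estimates below are uniform in $\gamma$ and hold for a.e. $t$. Put
\[
p_\kappa=\partial_v\oL_\kappa(\dot\gamma,\gamma),\qquad
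I(t)=\int_0^t\bigl(\oL_\kappa(\dot\gamma,\gamma)+\ve^{2/3}(\Lambda_R(\gamma)+\eta)\bigr)\dd t' .
\]
By Lemma \ref{cellreg}, $p_\kappa-p$ and $\dot p_\kappa-\dot p$ are $o(1)$. In the tube where $z:=(x-\gamma(t))/\ve^{2/3}\in\mathcal B_{\gamma(t)}$ define
\[
V_j=I(t)+p_\kappa(t)\cdot(x-\gamma(t))-\ve\log\phi_j,\qquad\phi_0=1,\quad\phi_1=1+\phi,
\]
and let $\Psi_j=\Psi[V_j(t,\cdot)]$, $U_j=e^{-\Psi_j/\ve}$.

We have $\nabla V_j=p_\kappa+O(\ve^{1/3})$, $|D^iV_j|\leq C\ve^{1-2i/3}$ for $i=2,3,4$, and $|\partial_tD^2V_j|\leq C/\ve$. Also $(\partial_t+\dot\gamma\cdot\nabla)\nabla V_j=O(1)$ and $\partial_p\oH_\kappa(\nabla V_j,x)=\dot\gamma+O(\ve^{1/3})$. It follows that
\[
\partial_t\Psi_j=\partial_tV_j+\kappa^2\ve\chi\cdot\partial_t\nabla V_j+O(\ve),\qquad
\partial_t\nabla V_j+D^2V_j\,\partial_p\oH_\kappa=O(1).
\]
So the time derivative cancels the third term of \eqref{exp}, and
\[
\partial_t\Psi_j+\cH[\Psi_j]=\partial_tV_j+\oH_\kappa(\nabla V_j,x)-\ve Q_\kappa:D^2V_j+O(\ell).
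\]
With $\varpi=-\ve^{1/3}\nabla_z\log\phi_j$, the three terms on the right are, up to $o(\ve^{2/3})$,
\begin{gather*}
\dot I-(p_\kappa+\varpi)\cdot\dot\gamma+\ve^{2/3}\dot p\cdot z,\\
\oH_\kappa(p_\kappa,\gamma)+\dot\gamma\cdot\varpi+Q\varpi\cdot\varpi+\ve^{2/3}\oH_x(p,\gamma)\cdot z,
\qquad\ve^{2/3}Q:D_z^2\log\phi_j .
\end{gather*}
We add them and use $\dot p+\oH_x=-\nu n$. This gives
\[
(\mathcal L_\ve-\ve\partial_t)U_j=\ve^{2/3}\bigl(\mathcal P\phi_j/\phi_j+(F-\nu)\,n\cdot z+o(1)\bigr)U_j .
\]
Since $U_1=U_0\phi_1(1+O(\ve^{1/3}))$, the difference $U=U_1-U_0$ satisfies
\[
U=(\phi+o(1))U_0,\qquad
(\mathcal L_\ve-\ve\partial_t)U=\ve^{2/3}\bigl(\mathcal P\phi+(F-\nu)(n\cdot z)\phi+o(1)\bigr)U_0 .
\]
In the tube $(F-\nu)\,n\cdot z\geq0$, by Lemma \ref{EL} and the choice of $F$. So \eqref{phi} shows that, for small $\ve$, $\ve\partial_tU\leq\mathcal L_\ve U$ on $\{U\geq0\}$. On this set $z$ stays at a fixed distance $c_1>0$ from $\partial\mathcal B_{\gamma(t)}$. If $\gamma(t)$ is in the collar, this implies $d(x)\geq c_1\ve^{2/3}-C\ve^{4/3}$. Thus, for every $t$, the set $\{U\geq0\}$ lies in a fixed compact subset of $\Omega$.

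Now fix $\ve$ and let $M(t)=\max_xU_+(t,x)/u_\ve(x)$. This is a positive, locally Lipschitz function. For a.e. $t$, at a maximum point $x$,
\[
\ve M'u_\ve=\ve\partial_tU\leq\mathcal L_\ve U\leq M\mathcal L_\ve u_\ve=\lambda_\ve Mu_\ve .
\]
Hence $M(t)\leq M(0)e^{\lambda_\ve t/\ve}$. On the other hand $M(t)\geq c_\ve e^{-I(t)/\ve}$ by \eqref{phi}. Therefore $\lambda_\ve\geq-\liminf_{t\to\infty}I(t)/t$ for every static curve. Integrate this against an invariant measure which generates $\mu$. Fatou's lemma, Lemma \ref{aubry}(i), \eqref{Lk} and \eqref{R} give
\[
\lambda_\ve\geq\lambda+\int(\kappa K-\ve^{2/3}A)\dd\mu-2\eta\ve^{2/3}-o(\tau).
\]
As $\mu$ and $\eta$ are arbitrary, \eqref{lower} is proved.

\section{Upper bound for eigenvalues and selection of the limit}\label{sec6}

Fix a sequence $\ve\to0$ along which $W_\ve\to W$, and a point $x_0\in\Omega$. Extend $W$ to a bounded Lipschitz function on $\R^N$. We shall use the maps
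\begin{equation}\label{T}
T_r(x)=x+2r\,n(x).
\end{equation}
For small $r>0$ they are diffeomorphisms, $O(r)$-close to the identity in $C^1$, and $T_r(\Omega_{-r})\subset\Omega_r$. The following inequality removes the oscillations from the problem.

\begin{prop}\label{key}
Let the functions $V=V_\ve$ be uniformly bounded and uniformly Lipschitz on $\oO$. Let $X=X_\ve\in C^2_c(\R^N;\R^N)$ satisfy $|D^jX|\leq C\ve^{(1-2j)/3}$, $j=0,1,2$. Then
\begin{multline*}
\lambda_\ve+\tau(V-W)(x_0)\\
\leq\esssup_\Omega\bigl\{\oH_\kappa(\nabla V,x)+\tau(V-W)+\ve\dv X+Q_\kappa^{-1}(\nabla V,x)X\cdot X\bigr\}+o(\tau).
\end{multline*}
\end{prop}

\begin{proof}
Fix a large $R$, and let $\mathcal V$ be the set of functions $v$ on $\R^N$ with $|\nabla v|\leq R$. For $v\in\mathcal V$ put
\[
\mathcal F[v]=\mathcal G[v]+\tau\,k*(v-W)-\tau(v-W)(x_0).
\]
Let $\Psi$ be the function given by Lemma \ref{coarse} for $v$, and let $x_1\in\Omega$ minimize $W_\ve-\Psi$. Then $\cH[\Psi](x_1)\geq\lambda_\ve$ by \eqref{eqW}. Also $(\Psi-W)(x_1)\geq(\Psi-W)(x_0)-o(1)$ by \eqref{below}. So Lemma \ref{coarse} gives
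\[
\max_{\oO_{-\ell}}\mathcal F[v]\geq\lambda_\ve-o(\tau)=:\lambda'_\ve,\qquad\text{uniformly in }v\in\mathcal V .
\]
The function $\oH_\kappa+\varpi\cdot\partial_p\oH_\kappa$ is convex on $\{|p|\leq R\}$ when $|\varpi|$ is small, and $\ve|\nabla k|/k\leq C\ve^{1/4}$. Hence $\mathcal F[v](x)$ is convex in $v$. The continuous functions on $\oO_{-\ell}$ which majorize some $\mathcal F[v]$ thus form a convex set. It is disjoint from the open convex set $\{h<\lambda'_\ve\}$. The Hahn--Banach theorem gives a probability measure $\mathfrak m$ on $\oO_{-\ell}$ with $\int\mathcal F[v]\dd\mathfrak m\geq\lambda'_\ve$ for all $v\in\mathcal V$. In terms of $\rho=k*\mathfrak m$ and $\varpi=\frac\ve2\nabla\log\rho$ this reads
\begin{equation}\label{dual}
\lambda'_\ve+\tau(v-W)(x_0)\leq\int\bigl(\oH_\kappa(\nabla v,x)+\varpi\cdot\partial_p\oH_\kappa(\nabla v,x)+\tau(v-W)\bigr)\rho\dd x .
\end{equation}
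Note that $|\varpi|\leq C\ve^{1/4}$.

Put $r=\ve^{7/10}$, so that $\ell\ll r=o(\tau)$. Extend $V\circ T_r$ from $\Omega_{-r}$ to a uniformly bounded function $\hat V$ on $\R^N$ with $|\nabla\hat V|\leq R-1$. Take $v=\hat V-\frac\ve2\log\rho$ in \eqref{dual}. The logarithm changes the difference of the two terms containing $\tau$ by at most $C\tau\ve^{1/4}\int|x-x_0|\rho\dd x=o(\tau)$. Moreover,
\begin{align*}
\oH_\kappa(p-\varpi,x)+\varpi\cdot\partial_p\oH_\kappa(p-\varpi,x)
&=\oH_\kappa(p,x)-Q_\kappa(p,x)\varpi\cdot\varpi+O(\ell)\\
&\leq\oH_\kappa(p,x)-2X\cdot\varpi+Q_\kappa^{-1}(p,x)X\cdot X+C\ell,
\end{align*}
and $-2\int X\cdot\varpi\,\rho\dd x=\ve\int\rho\dv X\dd x$. Therefore
\[
\lambda_\ve+\tau(V-W)(x_0)\leq\int\bigl(\oH_\kappa+\tau(\hat V-W)+\ve\dv X+Q_\kappa^{-1}X\cdot X\bigr)\rho\dd x+o(\tau),
\]
with $\oH_\kappa,Q_\kappa$ evaluated at $(\nabla\hat V,x)$. The bracket is bounded, and the mass of $\rho$ outside $\Omega_{-r}$ is $O(e^{-r/(4\ell)})$. For a.e. $x\in\Omega_{-r}$ the bracket differs by $O(r)$ from the expression in the statement, evaluated at $T_rx\in\Omega$. Here we used $\ve|D^2X|+|X||DX|\leq C$.
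\end{proof}

We now choose $X$ so that the last two terms in Proposition \ref{key} compensate a potential $P_\ve$ concentrated in the boundary layer. Then we take for $V$ a value function with this potential.

\medskip\noindent\textbf{The layer potential.}
Fix $\eta\in(0,1/2)$. By Appendix \ref{appB} there are $w,g\in C_c^\infty(\R)$ such that
\begin{equation}\label{airy}
g(0)=\zeta-2\eta,\qquad g'\geq-1\quad\text{and}\quad g+w'+w^2\leq0\quad\text{on }[0,\infty).
\end{equation}
Let $\Gamma=\{\xi\in\cA\cap\partial\Omega;\ f(\xi)\geq2\eta\}$. Choose a smooth function $s>0$ and a smooth vector field $\be$ which are very close on $\Gamma$ to $((f-\eta)/q)^{1/3}$ and $Qn$. Then
\begin{equation}\label{c0}
g(0)s^2\,\be\cdot n\geq A-C\eta^{2/3}\quad\text{on }\Gamma,
\end{equation}
with $C$ independent of $\eta$. Moreover, there are $\eta'>0$ and a neighborhood $U$ of $\Gamma$ in the collar such that
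\begin{equation}\label{c1}
0<s^3\,\be\cdot n\leq f(p,x)-\frac\eta2,\qquad
s^2\|w\|_\infty^2\,\bigl|Q^{-1}(p,x)\be\cdot\be-\be\cdot n\bigr|\leq\eta
\end{equation}
whenever $x\in U$ and $|p-\bp(x)|\leq\eta'$. Shrink $U$ so that it has the property stated in Lemma \ref{aubry}(ii) for this $\eta'$. Take $\varphi\in C_c^\infty(U)$ with $0\leq\varphi\leq1$ and $\varphi=1$ on $\Gamma$. (If $\Gamma$ is empty, take $\varphi=0$.) With $z=s(x)d(x)/\ve^{2/3}$, define
\[
X=\ve^{1/3}\varphi\,s\,w(z)\,\be,\qquad P_\ve=\ve^{2/3}\varphi\,s^2(\be\cdot n)\,g(z).
\]
The field $X$ satisfies the bounds of Proposition \ref{key}. Since $d=O(\ve^{2/3})$ on the supports,
\begin{equation}\label{grad}
\ve\dv X=\ve^{2/3}\varphi s^2(\be\cdot n)w'+O(\ve^{4/3}),\qquad
\nabla P_\ve=\varphi s^3(\be\cdot n)g'\,n+O(\ve^{2/3}).
\end{equation}

\medskip\noindent\textbf{The discounted problem.}
Put $G=\lambda+P_\ve+\tau\,k*W$ and
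\[
V(x)=\min_{\gamma(0)=x}\int_{-\infty}^0e^{\tau t}\bigl(\oL_\kappa(\dot\gamma,\gamma)+G(\gamma)\bigr)\dd t .
\]
We use the standard properties of this state constraint problem, see \cite{CL}. Optimal curves exist, and $\tau V+\oH_\kappa(\nabla V,x)=G$ in $\Omega$ in the viscosity sense. As $\tau V$ is bounded, $V$ is uniformly Lipschitz. Along an optimal curve
\begin{equation}\label{dpp}
\tau V(\gamma)+(V\circ\gamma)'=\oL_\kappa(\dot\gamma,\gamma)+G(\gamma).
\end{equation}
Thus the speed is bounded, and Lemma \ref{EL} bounds optimal curves in $C^{1,1}$. If $V$ is differentiable at $\gamma(0)\in\Omega$, then \eqref{dpp} is the equality case of Fenchel's inequality. Hence $\nabla V(\gamma(0))=p(0)$.

By \eqref{Lk} and integration by parts, the cost of any curve of bounded speed ending at $x$ equals
\begin{equation}\label{cost}
W(x)+\int_{-\infty}^0e^{\tau t}\Bigl(\bigl[\oL(\dot\gamma,\gamma)+\lambda-(W\circ\gamma)'\bigr]-\kappa K(p,\gamma)+P_\ve(\gamma)\Bigr)\dd t+o(1).
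\end{equation}
The square bracket is nonnegative, and it vanishes on a curve calibrated by $W$. Therefore $V$ is uniformly bounded. Its uniform limits are subsolutions, and \eqref{dpp} shows that $C^1_{\rm loc}$ limits of optimal curves are calibrated. Now Lemma \ref{aubry}(ii) and compactness imply that, for small $\ve$, every optimal curve satisfies
\begin{equation}\label{close}
|p(t)-\bp(\gamma(t))|\leq\eta'\qquad\text{whenever }\gamma(t)\in U .
\end{equation}
In particular $|\nabla V-\bp|\leq\eta'$ a.e. in $U\cap\Omega$. By \eqref{airy}, \eqref{c1} and \eqref{grad},
\[
P_\ve+\ve\dv X+Q_\kappa^{-1}(\nabla V,x)X\cdot X\leq(\eta+o(1))\ve^{2/3}\quad\text{a.e. in }\Omega .
\]
So Proposition \ref{key} yields
\begin{equation}\label{up1}
\lambda_\ve+\tau(V-W)(x_0)\leq\lambda+\eta\ve^{2/3}+o(\tau).
\end{equation}

\medskip\noindent\textbf{Passage to the limit.}
Let $\gamma$ be optimal for $x_0$, and continue $(p,\gamma)$ by a constant for $t>0$. Let $\Pi_\ve$ be the law of $(p,\gamma)(t+\cdot)$, where $t<0$ has density $\tau e^{\tau t}$. Let $\mu_\ve$ be the law of $\gamma(t)$. Along a subsequence $\Pi_\ve$ converges. Since $\tau\to0$, the limit is shift invariant and is carried by calibrated curves on $\R$ with their momenta. By Lemma \ref{aubry}, $\mu_\ve\to\mu\in\mathfrak M$, and the averages of $K(p,\gamma)$ tend to $\int K\dd\mu$.

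When $\gamma\in U\cap\Omega$, formulas \eqref{ham}, \eqref{airy}, \eqref{c1}, \eqref{grad} and \eqref{close} give
\[
(d\circ\gamma)''=2q(p,\gamma)\bigl(f(p,\gamma)+\varphi s^3(\be\cdot n)g'\bigr)+o(1)\geq\eta\,q(p,\gamma)-o(1).
\]
By Lemma \ref{layer}, the set ${\rm supp}\,\varphi\cap\{0<d\leq h\}$ has $\mu_\ve$-measure at most $C_\eta\sqrt h$. For small $\ve$, the bounded function $\ve^{-2/3}P_\ve$ coincides on the rest of $\oO$ with $g(0)\varphi s^2(\be\cdot n)(1-d/h)_+$, which is continuous and nonnegative. Let $\ve\to0$ and then $h\to0$. Using \eqref{c0}, and $A\leq C\eta^{2/3}$ outside $\Gamma$, we get
\begin{equation}\label{up2}
\liminf_{\ve\to0}\ve^{-2/3}\int P_\ve\dd\mu_\ve\geq\int A\dd\mu-C\eta^{2/3}.
\end{equation}

Finally, put $J(x)=W(x)+d_{\oH}(x_0,x)-W(x_0)\geq0$. By the definition of $d_{\oH}$, the value $J(\gamma(t))$ does not exceed the integral over $(t,0)$ of the square bracket in \eqref{cost}. By Fubini's theorem, this bracket contributes at least $\int J\dd\mu_\ve$ to \eqref{cost}. Combining \eqref{cost}, \eqref{up1} and \eqref{up2}, we find that along the subsequence
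\[
\limsup(\lambda_\ve-\lambda)/\tau\leq\int(\sigma-J)\dd\mu+C\eta^{2/3}.
\]
The same argument applies to every subsequence and every $\eta$. Hence, along the sequence fixed at the start of the section,
\begin{equation}\label{upper}
\limsup(\lambda_\ve-\lambda)/\tau\leq\max_{\mu\in\mathfrak M}\int(\sigma-J)\dd\mu\leq\overline\sigma .
\end{equation}
Both this maximum and the one defining $\overline\sigma$ are attained, by Lemma \ref{aubry}.

Inequalities \eqref{lower}, \eqref{upper} and Theorem A prove \eqref{main}. They also show that the maximum in \eqref{upper} equals $\overline\sigma$. So some maximizer in \eqref{main} satisfies $\int J\dd\mu=0$. Any $\xi$ in its support lies in $\cA_*$ and satisfies $W(x_0)=W(\xi)+d_{\oH}(x_0,\xi)$. This gives \eqref{sel} in $\Omega$, and in $\oO$ by continuity.

Under the hypothesis of (iii), $W(\xi')=W(\xi)+d_{\oH}(\xi',\xi)$ for $\xi,\xi'\in\cA_*$. Then \eqref{sel} and the triangle inequality give $W=W(\xi)+d_{\oH}(\cdot,\xi)$. The constant is determined by $\min W=0$. This completes the proof of Theorem \ref{th1}.\hfill$\square$

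\section{Slow oscillations}\label{sec7}

Here we prove the estimates of Theorem \ref{th2}(i). Let $\alpha<1$, and put $\delta=\ve^\alpha$, $\hat\ve=\ve/\delta$, $r=\sqrt\delta$ and $H^\delta(p,x)=H(p,x,x/\delta)$. Let $k_h$ be a standard mollifier supported in $\{|x|<h\}$, with $\sqrt{k_1}$ smooth. By \eqref{infsup}, $\oH$ is locally Lipschitz.

\medskip\noindent\textbf{Upper bound.}
We start with the weighted identity of Agmon \cite{Ag}. Given a Lipschitz $v$, put $w=e^{v/\ve}u_\ve$ and test the eigenvalue equation with $e^{v/\ve}w$. This gives
\[
\lambda_\ve\int w^2=\int\Bigl(H^\delta(\nabla v,x)-\frac\ve2\dv b\Bigr)w^2-\ve^2a\nabla w\cdot\nabla w-\ve\dv a\cdot(\ve\nabla w-w\nabla v)w,
\]
where the divergences are those of $a(x,x/\delta)$ and $b(x,x/\delta)$. Hence, for bounded $\nabla v$,
\begin{equation}\label{agmon}
\lambda_\ve\leq\esssup_\Omega H^\delta(\nabla v,x)+C\hat\ve .
\end{equation}
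If $a$ is constant and $\dv b=0$, one can take $C=0$.

Composing a subsolution with $T_r$, we get $V$ with $\oH(\nabla V,z)\leq\lambda+Cr$ in $\Omega_{-r}$. Round $(\nabla V(z),z)$ to a grid of mesh $r$, and let $\theta_z$ be a minimizer in \eqref{infsup}, of mean zero, for the grid point. The functions $\theta_z$ are uniformly Lipschitz. Put
\[
v(x)=\int k_r(x-z)\bigl(V(z)+\delta\theta_z(x/\delta)\bigr)\dd z .
\]
Then $\nabla v(x)=\int k_r(x-z)(\nabla V(z)+\nabla\theta_z(x/\delta))\dd z+O(\delta/r)$. By convexity $H^\delta(\nabla v,x)\leq\lambda+C(r+\delta/r)$. Thus $\lambda_\ve\leq\lambda+C(\sqrt\delta+\hat\ve)$.

If $N=1$, then $\min_pH=c-b^2/(4a)$ is attained at $p=b/(2a)$. So \eqref{infsup} gives
\begin{equation}\label{one}
\lambda=\max_{\oO\times\mathbb T}\bigl(c-b^2/(4a)\bigr).
\end{equation}
Taking $v'=b/(2a)$ in \eqref{agmon} yields $\lambda_\ve\leq\lambda+C\hat\ve$.

\medskip\noindent\textbf{Lower bound.}
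It follows at once from the next two lemmas.

\begin{lem}
Suppose that $|\nabla v|\leq R$ and $H^\delta(\nabla v,x)\leq\lambda'$ a.e. in $\Omega_{3\delta}$. Then $\lambda\leq\lambda'+C\sqrt\delta$. If $N=1$, then $\lambda\leq\lambda'+C\delta$.
\end{lem}

\begin{proof}
For $N=1$ use \eqref{one}. In general put $V=k_r*v$. Fix $x\in\Omega_{2r}$, and let $p=\nabla V(x)$ and $\tilde v(z)=v(z)-v(x)-p\cdot(z-x)$. Consider the periodic function
\[
\theta(y)=\delta^{N-1}\sum_{j\in\mathbb Z^N}k_r(x-z_j)\tilde v(z_j),\qquad z_j=\delta(y+j).
\]
We have $\int\nabla k_r(x-z)\tilde v(z)\dd z=0$. Comparing Riemann sums with integrals gives
\[
\delta^N\sum_j\nabla k_r(x-z_j)\tilde v(z_j)=O(\delta/r),\qquad\delta^N\sum_jk_r(x-z_j)=1+O(\delta/r).
\]
So $p+\nabla\theta(y)$ is within $C\delta/r$ of a convex combination of the vectors $\nabla v(z_j)$ with $|z_j-x|<r$. By convexity and \eqref{infsup}, $\oH(\nabla V,x)\leq\lambda'+C\sqrt\delta$ in $\Omega_{2r}$. It remains to compose $V$ with $T_{2r}$ and to use the minimality of $\lambda$.
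\end{proof}

\begin{lem}
There is a uniformly Lipschitz $v$ with $H^\delta(\nabla v,x)\leq\lambda_\ve+C\hat\ve^{2/3}$ a.e. in $\Omega_{3\delta}$. For $C^2$ coefficients, $\hat\ve^{2/3}$ can be replaced by $\hat\ve$.
\end{lem}

\begin{proof}
Since $\delta\geq\ve$, the Harnack and Schauder estimates at scale $\ve$ give $|\nabla W_\ve|\leq C$ in $\Omega_\ve$. Put $h=(\ve^2\delta)^{1/3}\leq\delta$ and $v=k_h*W_\ve$. For $x\in\Omega_{3\delta}$ let $S^2=\int k_h(x-z)|\nabla W_\ve(z)-\nabla v(x)|^2\dd z$. Convexity gives
\[
k_h*H^\delta(\nabla W_\ve,\cdot)(x)\geq H^\delta(\nabla v(x),x)+mS^2-Ch/\delta .
\]
Writing $D^2W_\ve=D(\nabla W_\ve-\nabla v(x))$ and integrating by parts, we get
\[
\ve|k_h*(a:D^2W_\ve)(x)|\leq C\ve S/h\leq mS^2+C\ve^2/h^2 .
\]
Now convolve \eqref{eqW} with $k_h$. As $h/\delta=\ve^2/h^2=\hat\ve^{2/3}$, the first claim follows.

Let the coefficients be $C^2$. Take a cut-off $\Xi$ with $\Xi=1$ for $d\leq2\delta$, $\Xi=0$ for $d\geq3\delta$, and $|D^j\Xi|\leq C\delta^{-j}$, $j=1,2$. Let $(\lambda',v)$ solve the problem of type \eqref{eff} in $\Omega_\delta$ for the Hamiltonian $H^\delta-M\Xi$. Then $|\lambda'|\leq C$ independently of $M>0$. At a minimum point $x_1\in\oO_\delta$ of $v-W_\ve$ we have
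\begin{equation}\label{wall}
H^\delta(\nabla W_\ve(x_1),x_1)\geq\lambda'+M\Xi(x_1).
\end{equation}
For a fixed large $M$ this forces $d(x_1)>2\delta$. The function $v$ is uniformly Lipschitz, so a curve calibrated by $v$ and ending at $x_1$ has bounded speed. During its last $c_0\delta$ units of time it stays in $\Omega_{3\delta/2}$. Displace this arc linearly in time so that it ends at $x_1\pm z$. Comparing the actions gives
\[
v(x_1+z)+v(x_1-z)-2v(x_1)\leq C|z|^2/\delta
\]
for small $z$. Hence $D^2W_\ve(x_1)\leq(C/\delta)I$. Then \eqref{eqW} and \eqref{wall} yield $\lambda'\leq\lambda_\ve+C\hat\ve$.
\end{proof}

\section{Examples}\label{ex}

In all the examples $a=I$. Examples 3--5 complete the proof of Theorem \ref{th2}. In Examples 1 and 4 we assume that $\min_{\oO}x_1=0$.

\medskip\noindent\textbf{1. Both terms of $\sigma$ occur.}
Let $\alpha>1$, $b=\sin(2\pi y_1)e_1$ and $c=\cos(2\pi y_1)-x_1$. Then $\oH=|p|^2-x_1$ and $\lambda=0$. The static curves are the constant ones in $\partial\Omega\cap\{x_1=0\}$. There $\bp=0$, $q=f=1$, $\partial_{y_1}\theta_0=\sin(2\pi y_1)/(2\pi)$ and $K=-1/(4\pi)$. So
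\[
\lambda_\ve=-\frac{\ve^{\alpha-1}}{4\pi}-\zeta\ve^{2/3}+o(\ve^\beta).
\]
For $\alpha=1$, the choice $b=0$, $c=-x_1$ gives $\overline\sigma=-\zeta$.

\medskip\noindent\textbf{2. A sliding cycle.}
Let $\alpha=1$, $\Omega=\{1<|x|<2\}\subset\R^2$, $b=2x^\perp/|x|^2$ and $c=|x|^{-2}$. Then $\lambda=1$, and $\cA$ is the inner circle, traversed with speed $2$. Free extremals are straight lines, so the force $f=2$ is due to the curvature of the boundary. Theorem \ref{th1} gives $\lambda_\ve=1-\zeta(2\ve)^{2/3}+o(\ve^{2/3})$, in agreement with separation of variables.

\medskip\noindent\textbf{3. The exponents $2(1-\alpha)/3$ and $1-\alpha$.}
Let $\alpha<1$, $b=0$ and $c=-\phi(|\sin\pi y_1|)$, where $\phi$ is increasing and $\phi(0)=0$. Then $\lambda=0$. Comparison with the periodic ground state shows that $-\lambda_\ve$ is at least the lowest eigenvalue of $-\hat\ve^2\partial_y^2+\phi(|\sin\pi y|)$ on the circle. For small $h$,
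\[
\int_{\mathbb T}u^2\leq Ch^2\int_{\mathbb T}u'^2+C\int_{|\sin\pi y|\geq h}u^2 .
\]
Hence $-\lambda_\ve\geq c_0\min\{\hat\ve^2/h^2,\phi(h)\}$. For $\phi(t)=t^2$ we get $-\lambda_\ve\geq c_0\hat\ve$. For $\phi(t)=t/\log(e/t)$ the potential is $C^1$, and $-\lambda_\ve\geq c_0\hat\ve^{2/3}/|\log\ve|$.

Now let $\alpha=1$ and $0\in\Omega$, and take the last potential with $x_1$ in place of $y_1$. Then $\lambda=\overline\sigma=0$ and $-\lambda_\ve\geq c_0\ve^{2/3}/|\log\ve|$. So the remainder in \eqref{main} is not bounded by any higher power of $\ve$.

\medskip\noindent\textbf{4. The exponent $\alpha/2$.}
Let $\alpha<1$, $N\geq2$ and $H=|p-\sin(2\pi y_2)e_1|^2-x_1$. Averaging in $y_1$ in \eqref{infsup} shows that $\oH\geq1-x_1$, with equality at $p=0$. So $\lambda=1$. Take
\[
v=\delta\phi(x_1)\sin(2\pi x_2/\delta),\qquad\phi(x_1)=\frac1{4\pi}\min\{x_1/\sqrt\delta,\,1\}.
\]
Then $H^\delta(\nabla v,x)\leq\max\{(1-\delta\phi')^2,1/4\}-x_1\leq1-\sqrt\delta/(4\pi)$. By \eqref{agmon} with $C=0$, we have $\lambda_\ve\leq\lambda-\ve^{\alpha/2}/(4\pi)$.

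\medskip\noindent\textbf{5. Failure of selection.}
Consider the operator of Theorem \ref{th2}(ii). Here $\lambda=0$ by \eqref{one}. Let $\ve\to0$ so that the fractional part of $1/\delta$ equals a fixed $t\in(0,1)$, $t\neq1/2$. The points of $\delta\mathbb Z\cap\Omega$ closest to the ends $1$ and $2$ lie at distances $\delta t_1$ and $\delta t_2$ from them. Here $t_1=1-t$, and $t_2$ is the fractional part of $2t$.

Let $E=O(\hat\ve)$ be the lowest eigenvalue of $-\hat\ve^2\partial_y^2+\sin^2\pi y$ on the circle. It is also the bottom of the spectrum of this operator on $\R$. Let $E^{(1)}$ and $E^{(2)}$ be the lowest Dirichlet eigenvalues of $-\mathcal L_\ve$ on $(1,3/2)$ and $(3/2,2)$. We claim that
\begin{equation}\label{Ei}
E^{(i)}=E+\delta t_i|P'(i)|+o(\delta),\qquad i=1,2 .
\end{equation}
Fix a small $h>0$. By Agmon's estimate \cite{Ag}, the normalized periodic ground state is $O(e^{-c_h/\hat\ve})$ at distance $h/2$ or more from $\mathbb Z$. Cut it off to the $h\delta$-neighborhood of the point of $\delta\mathbb Z\cap\Omega$ closest to $i$. This gives $E^{(i)}\leq E+\delta(t_i+h)|P'(i)|+o(\delta)$. Conversely, let $u$ be the $L^2$-normalized eigenfunction for $E^{(i)}$. Since $\int\sin^2(\pi x/\delta)u^2\leq E^{(i)}\to0$, all but $o(1)$ of its mass lies within $h\delta$ of $\delta\mathbb Z$. So $\int Pu^2\geq\delta(t_i-h)|P'(i)|-o(\delta)$, while the rest of the energy is at least $E$. Letting $h\to0$ proves \eqref{Ei}.

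Let $W$ be a limit of $W_\ve$. It is positive in $\Omega$, since at an interior zero we would have $-P=\oH(0,x)\geq0$. So $W(i)=0$ for some end $i$. Take a fixed cut-off $\varphi$ which equals $1$ near $i$ and vanishes on the other half of $\Omega$. The Rayleigh quotient of $\varphi u_\ve$ equals
\[
-\lambda_\ve+\ve^2\frac{\int\varphi'^2u_\ve^2}{\int\varphi^2u_\ve^2}=-\lambda_\ve+O(e^{-c_0/\ve}).
\]
As $-\lambda_\ve\leq\min\{E^{(1)},E^{(2)}\}$, formula \eqref{Ei} shows that $W$ can vanish only at an end which minimizes $t_i|P'(i)|$. It also shows that
\[
-\lambda_\ve=E+\delta\min_{i=1,2}t_i|P'(i)|+o(\delta).
\]
For $t$ close to $1$ the only minimizing end is $1$, and for $t$ close to $0$ it is $2$. Hence $W_\ve$ does not converge. Since $E\geq0$, the term $\ve^\alpha$ is optimal for $N=1$. For $\alpha<1/2$ we have $E=o(\delta)$, so the limit of $\lambda_\ve/\delta$ depends on $t$. Theorem \ref{th2} is proved.\hfill$\square$

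\appendix

\section{Regularity in the cell problem}\label{appA}

We prove Lemma \ref{cellreg} and the solvability of \eqref{cell}. For $\kappa=0$ the problem is linear, and the Fredholm alternative applies. For $\kappa>0$ take $\theta=-\kappa^{-2}\log\psi+{\rm const}$, where $\psi$ is the principal periodic eigenfunction of
\[
\kappa^{-2}a:D_y^2+\kappa^{-1}(b-2ap)\cdot\nabla_y+H(p,x,y).
\]
Uniqueness follows from the strong maximum principle. Evaluating \eqref{cell} at the extrema of $\theta$ gives the bounds for $\oH_\kappa$.

The linearization $(\chi,h)\mapsto\mathcal M\chi-h$, where $\int\chi=0$ and $h\in\R$, is injective and has index zero. So it is an isomorphism from $C^{2,1/4}\times\R$ to $C^{0,1/4}$, and from $W^{2,2N}\times\R$ to $L^{2N}$. Apply the implicit function theorem in both settings. First, $\theta\in C^{2,1/4}(\T)$ is a smooth function of $p$, $\kappa$ and of $(a,b,c)\in C^{0,1/4}(\T)$. Second, $\oH_\kappa$ is a smooth function of $p$, $\kappa$ and of $(a,b,c)\in C(\T)$. The map $x\mapsto(a,b,c)(x,\cdot)$ is $C^1$ into $C(\T)$. By interpolation it is $\frac34$-H\"older into $C^{0,1/4}(\T)$, and its range is compact. This proves the regularity assertions.

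Suppose that $Q_\kappa\xi\cdot\xi\leq0$. Then \eqref{diff} gives $\mathcal M(\partial_p^2\theta\,\xi\cdot\xi)\leq0$ on $\T$, so $\partial_p^2\theta\,\xi\cdot\xi$ is constant. By \eqref{diff} again, $\xi+\kappa\nabla_y(\chi\cdot\xi)\equiv0$. Integration over $\T$ gives $\xi=0$.

\section{A truncated Airy profile}\label{appB}

We construct functions satisfying \eqref{airy}. Put $w_0(z)=({\rm Ai}'/{\rm Ai})(z-\zeta+\eta)$. This function is smooth on $[0,\infty)$, satisfies $w_0'+w_0^2=z-\zeta+\eta$, and is $O(\sqrt z)$ at infinity. Let $\varphi$ be smooth and nonincreasing, with $\varphi=1$ on $(-\infty,1]$ and $\varphi=0$ on $[2,\infty)$. For $T>\zeta$ and $z\geq0$ set
\[
w(z)=\varphi(z/T)w_0(z),\qquad g(z)=\varphi\bigl(z/(2T)\bigr)(\zeta-2\eta-z).
\]
If $T$ is large, then on $[0,2T]$
\[
w'+w^2\leq\varphi(z/T)(z-\zeta+\eta)+CT^{-1/2}\leq z-\zeta+2\eta=-g .
\]
For $z\geq2T$ we have $w=0$ and $g\leq0$. Also $g'\geq-1$, because $\zeta-2\eta-z<0$ wherever the cut-off varies. It remains to extend $w$ and $g$ to $z<0$ as smooth functions with compact support.

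\begin{thebibliography}{99}
\small

\bibitem{Ag} S. Agmon, \emph{Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations}, Princeton Univ. Press, 1982.

\bibitem{APP} G. Allaire, I. Pankratova, A. Piatnitski, Homogenization and concentration for a diffusion equation with large convection in a bounded domain, \emph{J. Funct. Anal.} 262 (2012), 300--330.

\bibitem{AP} G. Allaire, A. Piatnitski, Uniform spectral asymptotics for singularly perturbed locally periodic operators, \emph{Comm. Partial Differential Equations} 27 (2002), 705--725.

\bibitem{AIPS} N. Anantharaman, R. Iturriaga, P. Padilla, H. S\'anchez-Morgado, Physical solutions of the Hamilton--Jacobi equation, \emph{Discrete Contin. Dyn. Syst. Ser. B} 5 (2005), 513--528.

\bibitem{CCM} F. Camilli, A. Cesaroni, C. Marchi, Homogenization and vanishing viscosity in fully nonlinear elliptic equations: rate of convergence estimates, \emph{Adv. Nonlinear Stud.} 11 (2011), 405--428.

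\bibitem{CCC} P. Cannarsa, R. Capuani, P. Cardaliaguet, $C^{1,1}$-smoothness of constrained solutions in the calculus of variations with application to mean field games, \emph{Math. Eng.} 1 (2019), 174--203.

\bibitem{CL} I. Capuzzo-Dolcetta, P.-L. Lions, Hamilton--Jacobi equations with state constraints, \emph{Trans. Amer. Math. Soc.} 318 (1990), 643--683.

\bibitem{CD} L.-P. Chaintron, S. Daudin, Optimal rate of convergence in the vanishing viscosity for uniformly convex Hamilton--Jacobi equations, arXiv:2506.13255.

\bibitem{CKPRS} H. Cornean, D. Krej\v ci\v r\'\i k, T. G. Pedersen, N. Raymond, E. Stockmeyer, On the two-dimensional quantum confined Stark effect in strong electric fields, arXiv:2012.09145.

\bibitem{DFIZ} A. Davini, A. Fathi, R. Iturriaga, M. Zavidovique, Convergence of the solutions of the discounted Hamilton--Jacobi equation, \emph{Invent. Math.} 206 (2016), 29--55.

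\bibitem{DV} M. D. Donsker, S. R. S. Varadhan, On a variational formula for the principal eigenvalue for operators with maximum principle, \emph{Proc. Nat. Acad. Sci. USA} 72 (1975), 780--783.

\bibitem{E} L. C. Evans, The perturbed test function method for viscosity solutions of nonlinear PDE, \emph{Proc. Roy. Soc. Edinburgh Sect. A} 111 (1989), 359--375.

\bibitem{FS} P. L. Ferrari, H. Spohn, Constrained Brownian motion: fluctuations away from circular and parabolic barriers, \emph{Ann. Probab.} 33 (2005), 1302--1325.

\bibitem{HJ} Y. Han, J. Jang, Rate of convergence in periodic homogenization for convex Hamilton--Jacobi equations with multiscales, arXiv:2303.05738.

\bibitem{Ho} C. J. Holland, A minimum principle for the principal eigenvalue for second-order linear elliptic equations with natural boundary conditions, \emph{Comm. Pure Appl. Math.} 31 (1978), 509--519.

\bibitem{IM} H. Ishii, H. Mitake, Representation formulas for solutions of Hamilton--Jacobi equations with convex Hamiltonians, \emph{Indiana Univ. Math. J.} 56 (2007), 2159--2183.

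\bibitem{Ki} Y. Kifer, Principal eigenvalues, topological pressure, and stochastic stability of equilibrium states, \emph{Israel J. Math.} 70 (1990), 1--47.

\bibitem{LWZ} G. Liu, Z. Wang, J. Zhang, Convergence rate of periodic homogenization for Hamilton--Jacobi equations with supercritical viscosity, arXiv:2611.20638.

\bibitem{LTY} Z. Liu, H. V. Tran, Y. Yu, Sharp global and almost everywhere convergence rates for periodic homogenization of viscous quadratic Hamilton--Jacobi equations, arXiv:2604.19948.

\bibitem{Ma} J. N. Mather, Action minimizing invariant measures for positive definite Lagrangian systems, \emph{Math. Z.} 207 (1991), 169--207.

\bibitem{Mi} H. Mitake, Asymptotic solutions of Hamilton--Jacobi equations with state constraints, \emph{Appl. Math. Optim.} 58 (2008), 393--410.

\bibitem{PRR1} A. Piatnitski, A. Rybalko, V. Rybalko, Ground states of singularly perturbed convection-diffusion equation with oscillating coefficients, \emph{ESAIM Control Optim. Calc. Var.} 20 (2014), 1059--1077.

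\bibitem{PRR2} A. Piatnitski, A. Rybalko, V. Rybalko, Singularly perturbed spectral problems with Neumann boundary conditions, arXiv:1503.06459.

\bibitem{PR} A. Piatnitski, V. Rybalko, On the first eigenpair of singularly perturbed operators with oscillating coefficients, arXiv:1206.3754.

\bibitem{RR} V. Rybalko, A. Rybalko, Short scale asymptotics in nonlocal spectral problems, arXiv:2610.13513.

\bibitem{Tu} S. N. T. Tu, Rate of convergence for periodic homogenization of convex Hamilton--Jacobi equations in one dimension, arXiv:1808.06129.

\bibitem{TZ} S. N. T. Tu, J. Zhang, On the regularity of stochastic effective Hamiltonian, arXiv:2312.15649.

\end{thebibliography}

\end{document}
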